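\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exam}[thm]{Example}

\newcommand{\RR}{\mathbf{R}}
\newcommand{\se}{\subseteq}
\newcommand{\inv}{^{-1}}
\newcommand{\wt}{\widetilde}
\newcommand{\bnda}{\Delta}
\newcommand{\bnd}{\partial}
\newcommand{\ext}{\mathrm{Ext}}
\newcommand{\prob}{\mathrm{P}}
\newcommand{\cont}{\mathrm{C}}
\DeclareMathOperator{\bary}{bar}
\DeclareMathOperator{\supp}{supp}

\title[The Furstenberg boundary of a pair]{A short construction of the Furstenberg boundary of a pair of groups}
\author{Claude}
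\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Monod has attached to a topological group $G$ and a subgroup $H$ a universal irreducible affine flow, and has shown that it is the simplex of probability measures on a compact space $\bnd(G,H)$. We give a short and elementary proof of this theorem in its full generality. The flow is found among the means on $G/H$; a Ces\`aro average shows that it is unique, and a variance computation shows that it is a simplex. We use neither the Krein--Milman theorem nor Choquet theory nor injective envelopes.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $G$ be a topological group. By a \textbf{$G$-flow} we mean a non-empty compact Hausdorff space with a jointly continuous $G$-action. The flow is \textbf{affine} if it is a convex subset of a real Hausdorff locally convex space and each element of $G$ acts as an affine map. A \textbf{$G$-morphism} between affine flows is a map that is continuous, affine and equivariant. The basic example of an affine flow is the set $\prob(Y)$ of Radon probability measures on a $G$-flow $Y$, with the weak-$*$ topology.

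Furstenberg's \textbf{$G$-boundaries}~\cite{F63,F73}, the minimal strongly proximal flows, are exactly those $Y$ for which $\prob(Y)$ has no proper affine subflow; see~\cite[Ch.~III]{Glasner}. In~\cite{Monod}, Monod made this condition relative to an arbitrary subgroup $H<G$.

\begin{defi}
An affine $G$-flow $K$ is an \textbf{affine $(G,H)$-flow} if its set $K^H$ of $H$-fixed points is non-empty. It is \textbf{$(G,H)$-irreducible} if, in addition, the only closed convex $G$-invariant subset meeting $K^H$ is $K$ itself.
\end{defi}

The relative theory rests on the following two statements, which are Proposition~1.2 and Theorem~1.4 of~\cite{Monod}. There is no restriction on $G$, and $H$ need not be closed.

\begin{thm}[Monod]\label{thm:univ}
Some $(G,H)$-irreducible affine flow $\bnda(G,H)$ maps onto every $(G,H)$-irreducible affine flow by a $G$-morphism. Between any two $(G,H)$-irreducible affine flows with this property there is exactly one $G$-morphism, and it is an isomorphism.
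\end{thm}

\begin{thm}[Monod]\label{thm:Bauer}
The flow $\bnda(G,H)$ is a Bauer simplex. That is, its set $\bnd(G,H)$ of extremal points is closed, and taking barycentres gives an isomorphism of affine $G$-flows
\begin{equation*}
\prob\big(\bnd(G,H)\big)\longrightarrow\bnda(G,H).
\end{equation*}
\end{thm}

The $G$-flow $\bnd(G,H)$ is the \textbf{Furstenberg boundary of the pair}; for $H=1$ it is the classical one. Our purpose is to give a simpler proof of these two theorems.

\medskip
The original proof locates $\bnda(G,H)$ in a product of representatives of all irreducible flows, which calls for a bound on their cardinality. Uniqueness comes from a lemma on coincidence sets, based on the Krein--Milman theorem and on Milman's converse to it. The simplex is then recognised through Bauer's characterisations of extremal points and of simplices~\cite{Bauer}.

For discrete groups there is also the approach of Bearden--Kalantar~\cite{BK}, modelled on Hamana's injective envelopes~\cite{Hamana}. One constructs a minimal equivariant idempotent, makes its range into a C*-algebra by the Choi--Effros theorem~\cite{CE}, and identifies the Gelfand spectrum in dynamical terms. Quick constructions of minimal idempotents are given in~\cite{Sinclair,Marrakchi,HHN}.

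\medskip
We need none of these tools. The argument has three steps.
\begin{enumerate}[(1)]
\item Let $\bnda$ be any irreducible flow of means on $G/H$. A single formula maps $\bnda$ to $\prob(Y)$ for every flow $Y$ with an $H$-fixed point. This gives universality and, for $Y=\bnda$, a morphism $s\colon\bnda\to\prob(\bnda)$.
\item An endomorphism of $\bnda$ fixes a point of $\bnda^H$, by averaging, and is therefore the identity. This gives uniqueness, and shows that $s(x)$ has barycentre $x$.
\item The variance of $s(y)$ has integral zero against $s(x)$. Hence $s$ identifies $\bnda$ with the simplex of measures on $\{y : s(y)=\delta_y\}$.
\end{enumerate}

Each step has ancestors. The first imitates the familiar construction of the universal minimal flow inside the greatest ambit, which goes back to Ellis~\cite{Ellis}; its formula underlies the examples in~\cite[\S\S6--7]{Monod}. The averaging in the second is that of the Markov--Kakutani theorem, and it is applied to semigroups of operators in Hamana's method; see~\cite[\S3.2]{BK} and~\cite[Prop.~2.1]{HHN}. The idea of using universality to split the barycentre map is Monod's. The computation in the third step is of a kind long known for positive projections, see Kelley~\cite{Kelley} and Seever~\cite{Seever}, or~\cite[Prop.~2.8]{Marrakchi} for a non-commutative form. What we contribute is the observation that these three elementary devices, applied directly to the flow, are enough.

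\medskip
The proof is complete at the end of Section~\ref{sec:simplex}. In Section~\ref{sec:cons} we recover the maximality of $\bnd(G,H)$ and read off two of the computations of~\cite{Monod} from the construction.

\section{Irreducible flows of means}

Fix a topological group $G$ and a subgroup $H<G$. We regard measures on a compact space $Y$ as functionals on the space $\cont(Y)$ of real continuous functions. A non-negative continuous function of integral zero vanishes on the support of the measure.

From convexity we use only the following textbook facts about a convex compact set $K$, see~\cite[\S\S I.1--I.2]{Alfsen}. The continuous affine functions $a\colon K\to\RR$ separate points, and there is a continuous affine \textbf{barycentre map} $\bary\colon\prob(K)\to K$ characterised by
\begin{equation}\label{eq:bar}
\mu(a)=a(\bary\mu)\qquad\text{for all such $a$ and all $\mu\in\prob(K)$.}
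\end{equation}
By this characterisation, $\bary$ is a $G$-morphism when $K$ is an affine $G$-flow.

\medskip
Let $E$ be the space of bounded functions $f$ on the set $G/H$ for which $g\mapsto gf$ is continuous in the sup-norm, where $(gf)(p)=f(g\inv p)$. Let $M$ be the set of \textbf{means} on $E$, that is, of linear functionals $m$ with $\inf f\leq m(f)\leq\sup f$ for all $f\in E$. It is convex, and compact for pointwise convergence. The action $(gm)(f)=m(g\inv f)$ is jointly continuous because
\begin{equation*}
\big|(gm-g_0m_0)(f)\big|\leq\big\|g\inv f-g_0\inv f\big\|_\infty+\big|(m-m_0)(g_0\inv f)\big|,
\end{equation*}
and $H$ fixes the evaluation at the trivial coset. Thus $M$ is an affine $(G,H)$-flow.

\begin{lem}\label{lem:means}
If $Y$ is a $G$-flow with an $H$-fixed point, then there is a $G$-morphism $M\to\prob(Y)$.
\end{lem}

\begin{proof}
Choose $y\in Y^H$ and put $\wt\varphi(gH)=\varphi(gy)$ for $\varphi\in\cont(Y)$. The map $\varphi\mapsto\wt\varphi$ is linear, positive, unital and equivariant. It takes values in $E$, since $g\mapsto g\varphi$ is norm-continuous by compactness of $Y$. Its adjoint, which sends $m$ to the measure $\varphi\mapsto m(\wt\varphi)$, is the required morphism.
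\end{proof}

\begin{lem}\label{lem:rigid}
If $K$ is $(G,H)$-irreducible, then every $G$-morphism $u\colon K\to K$ is the identity.
\end{lem}

\begin{proof}
Take $x\in K^H$. The averages $x_n=\frac1n\sum_{k=0}^{n-1}u^k(x)$ lie in the convex compact set $K^H$, and $u(x_n)-x_n=\frac1n(u^n(x)-x)$ tends to zero. Hence $u$ fixes any cluster point of $(x_n)$. The fixed set of $u$ is thus a closed convex $G$-invariant set meeting $K^H$, so it is $K$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:univ}]
By compactness of $M^H$ and Zorn's lemma, there is a minimal element $\bnda$ among the closed convex $G$-invariant subsets of $M$ that meet $M^H$. It is $(G,H)$-irreducible. For any affine $(G,H)$-flow $K$, Lemma~\ref{lem:means} gives a $G$-morphism
\begin{equation*}
\bnda\se M\longrightarrow\prob(K)\xrightarrow{\ \bary\ }K.
\end{equation*}
Its image is an affine $(G,H)$-flow, hence is all of $K$ if $K$ is irreducible. So we can take $\bnda(G,H)=\bnda$.

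Given two universal irreducible flows, there are $G$-morphisms between them in both directions. By Lemma~\ref{lem:rigid}, any morphism in one direction is inverse to any morphism in the other. They are therefore isomorphisms, and unique.
\end{proof}

\section{The simplex}\label{sec:simplex}

We keep the flow $\bnda\se M$ just constructed. For a closed subset $X\se\bnda$, we view $\prob(X)$ as the set of measures on $\bnda$ supported in $X$.

\begin{proof}[Proof of Theorem~\ref{thm:Bauer}]
Lemma~\ref{lem:means} with $Y=\bnda$ gives a $G$-morphism $s\colon\bnda\to\prob(\bnda)$, which we write $x\mapsto s_x$. By Lemma~\ref{lem:rigid}, we have $\bary s_x=x$ for all $x$. Consider the closed $G$-invariant set
\begin{equation*}
X=\{y\in\bnda : s_y=\delta_y\}.
\end{equation*}
For any $\varphi\in\cont(\bnda)$ the function $y\mapsto s_y(\varphi)$ is continuous and affine, so that~\eqref{eq:bar} reads
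\begin{equation}\label{eq:key}
\int s_y(\varphi)\,d\mu(y)=s_{\bary\mu}(\varphi)\qquad\text{for all }\mu\in\prob(\bnda).
\end{equation}

We claim that every $s_x$ is supported in $X$. Let $a$ be a continuous affine function on $\bnda$. Its mean under $s_y$ is $a(y)$, and its variance
\begin{equation*}
v(y)=s_y\big((a-a(y))^2\big)=s_y(a^2)-a(y)^2
\end{equation*}
is a non-negative continuous function of $y$. Taking $\mu=s_x$ and $\varphi=a^2$ in~\eqref{eq:key}, we find
\begin{equation*}
\int v\,ds_x=s_x(a^2)-s_x(a^2)=0.
\end{equation*}
So if $y\in\supp s_x$, then $v(y)=0$, which says that $a$ equals $a(y)$ throughout $\supp s_y$. As the functions $a$ separate points, $s_y=\delta_y$. This proves the claim.

Conversely, for $\mu\in\prob(X)$ the left hand side of~\eqref{eq:key} is $\mu(\varphi)$, whence $s_{\bary\mu}=\mu$. Thus $s\colon\bnda\to\prob(X)$ and $\bary\colon\prob(X)\to\bnda$ are mutually inverse $G$-morphisms.

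Finally, the extremal points of $\prob(X)$ are the Dirac masses, since any other measure is a proper convex combination of its normalised restrictions to two complementary Borel sets. As $\bary\delta_y=y$, it follows that $\ext(\bnda)=X$.
\end{proof}

\begin{rem}
In probabilistic terms, $s$ is the transition kernel of a Markov chain $x_0,x_1,x_2,\ldots$ in $\bnda$. The chain is a martingale, and~\eqref{eq:key} shows that $x_1$ and $x_2$ have the same law. The variance computation says that such a martingale cannot move after its first step. The boundary is the set of absorbing states.
\end{rem}

\section{Maximality and two examples}\label{sec:cons}

Call a $G$-flow $Y$ a \textbf{$(G,H)$-boundary} if $\prob(Y)$ is $(G,H)$-irreducible. Theorem~\ref{thm:Bauer} shows that $\bnd(G,H)$ is one, and it is maximal in the following sense~\cite[Prop.~3.3]{Monod}.

\begin{cor}
Every $(G,H)$-boundary $Y$ admits a continuous $G$-map $\bnd(G,H)\to\prob(Y)$ whose image contains all Dirac masses.
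\end{cor}

\begin{proof}
We restrict a surjective $G$-morphism $\pi\colon\bnda\to\prob(Y)$ to $\bnd(G,H)$. Given $y\in Y$, choose $z$ with $\pi(z)=\delta_y$ and choose $x\in\supp s_z\se\bnd(G,H)$. For $\psi\in\cont(Y)$, the function $w\mapsto\pi(w)(|\psi-\psi(y)|)$ on $\bnda$ is continuous, affine and non-negative. It vanishes at $z=\bary s_z$, hence at $x$ by~\eqref{eq:bar}. Therefore $\pi(x)=\delta_y$.
\end{proof}

The construction identifies the boundary at once whenever $M$ is itself irreducible, for then $\bnda=M$. This accounts for the following two computations from~\cite{Monod}.

\begin{exam}
Suppose that $H$ is closed and that $G/H$ is compact and is a $G$-boundary. Then $E=\cont(G/H)$, and $M=\prob(G/H)$ has no proper affine subflow. Hence $\bnd(G,H)\cong G/H$. This applies to every parabolic subgroup of a connected semi-simple Lie group with finite centre, since the flag manifolds are $G$-boundaries by Furstenberg's theorem~\cite{F63}, \cite[Ch.~IV]{Glasner}.
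\end{exam}

\begin{exam}
Suppose that $G$ is discrete, that $H$ is non-amenable, and that $H\cap gHg\inv$ is amenable whenever $g\notin H$. Here $E=\ell^\infty(G/H)$, so $M=\prob(\beta(G/H))$, where $\beta$ denotes the Stone--\v{C}ech compactification. We now argue as in~\cite[Thm.~6.1]{Monod}. A group preserving a mean on a set with amenable stabilisers is amenable~\cite[Lemma~4.5]{GM}. Thus $H$ preserves no mean on the complement of the trivial coset, and $M^H$ consists of the point mass at that coset alone. The orbit of this point mass has dense convex hull in $M$. Hence $M$ is irreducible and $\bnd(G,H)\cong\beta(G/H)$.
\end{exam}

\end{document}
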